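\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fX}{\mathfrak{X}}
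\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}

\title{Multipliers and Disjointness from Mixing\\ for Noncommutative Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parreau showed that a transformation which is not strongly mixing has a nontrivial factor disjoint from all strongly mixing systems. Farhangi, Moreira and Zelada proved a stronger multiplier theorem for countable abelian groups and mixing along any set $\UU$ of ultrafilters, and asked what happens for noncommutative groups.

We prove their theorem for all virtually nilpotent groups and, in the cases of strong and mild mixing, for all FC-hypercentral groups. We also show that it fails in general: for the lamplighter group, strong mixing has no characterization by disjointness. A finitely generated linear or elementary amenable group satisfies the theorem for every $\UU$ if and only if it is virtually nilpotent.
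\end{abstract}

\section{Introduction}

Two measure-preserving systems are \textbf{disjoint}, in the sense of Furstenberg \cite{Fur}, when the product measure is their only joining. For a single transformation, each of ergodicity, weak mixing and mild mixing is equivalent to disjointness from a suitable class of systems. The corresponding statement for strong mixing comes from a theorem of Parreau (see \cite[Theorem 11]{Lem}): a transformation that fails to be strongly mixing has a nontrivial factor disjoint from all strongly mixing transformations. Farhangi, Moreira and Zelada \cite{FMZ} placed this theorem in a general framework, which we now recall.

Throughout, $G$ is a countably infinite group and $G^*$ is the set of nonprincipal ultrafilters on $G$. Given a system $\XX=(X,\sB,\mu,(T^g)_{g\in G})$ and $p\in G^*$, let $T^p$ be the limit along $p$ of the Koopman operators $T^g$ in the weak operator topology. Fix a nonempty set $\UU\subseteq G^*$. The system is \textbf{$\UU$-mixing} if $T^pf=\int f\dd\mu$ for all $p\in\UU$ and $f\in L^2(\mu)$. Strong mixing is the case $\UU=G^*$, and mild mixing is the case where $\UU$ is the set of idempotents of $G^*$. The \textbf{$\UU$-generated factor} $\XX^\UU$ is given by the smallest invariant $\sigma$-algebra $\sB_\UU$ for which all these functions $T^pf$ are measurable. If $\XX^\UU=\XX$, then $\XX$ is \textbf{$\UU$-generated}.

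We write $\{\ZZ\}^\perp$ for the class of systems disjoint from $\ZZ$. Its class of \textbf{multipliers} $\mathscr M(\{\ZZ\}^\perp)$ consists of the systems all of whose joinings with members of $\{\ZZ\}^\perp$ lie in $\{\ZZ\}^\perp$. The main theorem of \cite{FMZ} is the following.

\begin{theorem}[{\cite[Section 6]{FMZ}}]\label{thm:FMZ}
Suppose that $G$ is abelian. If $\XX$ is $\UU$-generated and $\ZZ$ is $\UU$-mixing, then $\XX\in\mathscr M(\{\ZZ\}^\perp)$. In particular, $\XX$ and $\ZZ$ are disjoint.
\end{theorem}

In \cite[Section 8]{FMZ} the authors ask two things about noncommutative $G$: whether $\XX^\UU$ is still $\UU$-generated, and whether $\UU$-generated systems are still disjoint from $\UU$-mixing ones. They single out nilpotent groups as a case to be studied. The first answer is yes for every group, for a simple reason (Lemma \ref{lem:stable}). The second depends on the group, and is the subject of this paper.

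\subsection{The duality beyond abelian groups}

The \textbf{upper FC-central series} $(F_\alpha)$ of $G$ starts from $F_0=\{e\}$ and takes unions at limit ordinals, and $F_{\alpha+1}/F_\alpha$ consists of the elements of $G/F_\alpha$ with finite conjugacy class. The group is \textbf{FC-hypercentral} if $F_\alpha=G$ for some $\alpha$, and \textbf{FC-nilpotent} if $\alpha$ can be taken finite. Virtually nilpotent groups are FC-nilpotent. A group is FC-hypercentral exactly when it has no nontrivial quotient in which all nontrivial conjugacy classes are infinite.

\begin{theorem}\label{thm:main}
Let $\UU\subseteq G^*$ be nonempty, and assume one of the following.
\begin{enumerate}[(i)]
\item $G$ is FC-nilpotent.
\item $G$ is FC-hypercentral and $\UU$ consists of idempotents.
\item $G$ is FC-hypercentral and $\UU=G^*$.
\end{enumerate}
If $\XX$ is $\UU$-generated and $\ZZ$ is $\UU$-mixing, then $\XX\in\mathscr M(\{\ZZ\}^\perp)$.
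\end{theorem}

In particular, Parreau's theorem holds for all FC-hypercentral groups. So does the lifting theorem of Rudolph \cite{Rud} for two-fold mixing.

\begin{corollary}\label{cor:main}
Let $G$ and $\UU$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item A system is $\UU$-mixing if and only if it is disjoint from all $\UU$-generated systems.
\item A weakly mixing isometric extension of a $\UU$-mixing system is $\UU$-mixing.
\end{enumerate}
\end{corollary}

These statements fail for many other groups. Call a proper subgroup $H<G$ \textbf{aperiodic} if the coset $H$ is the only point of $G/H$ with a finite $H$-orbit. Recall that $H$ is \textbf{almost malnormal} if $H\cap gHg^{-1}$ is finite for every $g\notin H$. An infinite proper almost malnormal subgroup is aperiodic.

\begin{theorem}\label{thm:counter}\leavevmode
\begin{enumerate}[(i)]
\item Suppose that $G$ has an aperiodic subgroup $H$. Then there are $p\in G^*$ and a weakly mixing $p$-generated system $\XX$ that is a two-point extension of a nontrivial $p$-mixing system $\ZZ$. Every system disjoint from $\ZZ$ is disjoint from $\XX$. If $H$ is almost malnormal, then $\ZZ$ is strongly mixing.
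\item Suppose that some subgroup of $G$ has an infinite proper almost malnormal subgroup. Then some $G^*$-generated system has a nontrivial strongly mixing factor.
\end{enumerate}
\end{theorem}

When $H$ is almost malnormal, part (i) shows that no class of systems at all can characterize strong mixing by disjointness (Remark \ref{rem:noclass}). This applies to the lamplighter group, to the polycyclic groups $\Z^2\rtimes_A\Z$ with $A$ hyperbolic, and even to some locally nilpotent groups.

The two theorems lead to a classification, which covers all finitely generated solvable groups and all finitely generated linear groups.

\begin{theorem}\label{thm:dichotomy}
Let $G$ be an infinite finitely generated group that is elementary amenable, or is linear over some field, or contains a nonabelian free group. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is virtually nilpotent.
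\item For every nonempty $\UU\subseteq G^*$ and every $\UU$-mixing $\ZZ$, all $\UU$-generated systems lie in $\mathscr M(\{\ZZ\}^\perp)$.
\item For every nonempty $\UU\subseteq G^*$, all $\UU$-generated systems are disjoint from all $\UU$-mixing systems.
\end{enumerate}
If $G$ is metabelian or contains a nonabelian free group, the equivalence remains true when \textup{(ii)} and \textup{(iii)} are restricted to $\UU=G^*$.
\end{theorem}

We do not obtain a classification of all countable groups. In particular, we do not know whether Theorem \ref{thm:main} holds for arbitrary $\UU$ when $G$ is FC-hypercentral but not FC-nilpotent.

Section \ref{sec:prelim} contains the preliminaries. Cases (i) and (ii) of Theorem \ref{thm:main} are proved in Section \ref{sec:PET}, and case (iii) and Corollary \ref{cor:main} in Section \ref{sec:strong}. The counterexamples are built in Section \ref{sec:counter}, and the classification is completed in Section \ref{sec:fg}. Section \ref{sec:questions} describes what remains open.

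\subsection{Previous work}

For $\Z$-actions, the multiplier property of Parreau's construction was known from work of Lema\'nczyk and Tehungue; see \cite[Section 1.2]{FMZ} for the history. Both proofs of Theorem \ref{thm:FMZ} in \cite{FMZ} use commutativity. The second rests on an ultrafilter van der Corput lemma of Bergelson and Zelada, and it is suggested there that this route may help for nilpotent groups. We follow that suggestion, and combine the lemma with Bergelson's PET induction \cite{Ber}, using weights in the style of Leibman \cite{Lei}. What has to be added is a way to supply enough variables for the induction, and a way to treat the factors of a product one at a time. We use powers of $pp^{-1}$ for the first purpose and a tower of extensions for the second.

The counterexamples are quotients of generalized Bernoulli shifts by a global symmetry, a construction familiar from Ornstein and Weiss \cite{OW} and Popa \cite{Pop}. The condition that we call aperiodicity appears in the theory of von Neumann algebras as the absence of one-sided quasi-normalizers \cite{FGS}. Section \ref{sec:fg} follows the pattern of the growth arguments of Milnor \cite{Mil} and Chou \cite{Cho}. Similar dividing lines occur for multiple recurrence \cite{BL} and for the Choquet--Deny property \cite{FHTV}.

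\section{Preliminaries}\label{sec:prelim}

\subsection{Systems and ultrafilters}

Systems are left actions on standard probability spaces, and factors are identified with invariant $\sigma$-algebras. Koopman operators are defined by $T^gf=f\circ T^{g^{-1}}$, so that $T^{gh}=T^gT^h$. Without loss of generality, functions and Hilbert spaces are real. We write $L^\infty_0(\sC)$ for the bounded $\sC$-measurable functions of integral zero, and we write $p$ in place of $\{p\}$.

A statement holds for \textbf{$p$-most} $g$ if the set of $g$ satisfying it belongs to $p$. Limits along $p$ are written $\lim_{g\to p}$. Products and inverses of ultrafilters are determined by
\[
\lim_{g\to pq}x_g=\lim_{a\to p}\lim_{b\to q}x_{ab},\qquad \lim_{g\to p^{-1}}x_g=\lim_{g\to p}x_{g^{-1}}.
\]
The product is associative, and $G^*$ is closed under both operations. For a unitary representation $U$ we have $U^{pq}=U^pU^q$ and $U^{p^{-1}}=(U^p)^*$. The operator $U^p$ need not be normal, and the next lemma makes up for this.

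\begin{lemma}\label{lem:q}
Let $p\in G^*$ and $q=pp^{-1}$. Then $q$ contains every subgroup of finite index, and every $p$-mixing system is $q$-mixing. For every unitary representation $U$, the operator $U^q$ is self-adjoint, and $\overline{\im (U^q)^m}=\overline{\im U^p}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
If $G_0$ is normal of finite index, then one of its cosets belongs to $p$, so $G_0\in q$. The other claims follow from $U^q=U^p(U^p)^*$, which gives $\ker (U^q)^m=\ker U^q=\ker (U^p)^*$.
\end{proof}

An idempotent ultrafilter also contains every subgroup of finite index, because its image in a finite quotient is the identity element.

\subsection{Generated factors and independence}

\begin{lemma}\label{lem:stable}
For every $G$, $\UU$ and $\XX$, the factor $\XX^\UU$ is $\UU$-generated. It is trivial if and only if $\XX$ is $\UU$-mixing.
\end{lemma}

\begin{proof}
The operator $E=\E(\,\cdot\mid\sB_\UU)$ commutes with every $T^g$, hence with every $T^p$. For $p\in\UU$ we get $T^pf=ET^pf=T^pEf$, which proves the first claim. The second holds because $T^p$ preserves integrals.
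\end{proof}

\begin{definition}
A set $\UU\subseteq G^*$ is \textbf{admissible} if the following holds in every system: whenever $\sA$ and $\sC$ are independent factors and $\sC$ is $\UU$-mixing, the factor $\sA\vee\sB_\UU$ is independent of $\sC$.
\end{definition}

\begin{lemma}\label{lem:adm}\leavevmode
\begin{enumerate}[(i)]
\item If $\UU$ is admissible, then the conclusion of Theorem \ref{thm:main} holds for $\UU$.
\item If every $p\in\UU$ is admissible, then so is $\UU$.
\item If $pp^{-1}$ is admissible, then so is $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\YY\in\{\ZZ\}^\perp$ and consider any joining of $\XX$, $\YY$ and $\ZZ$. In it the factors $\YY$ and $\ZZ$ are independent, and the $\UU$-generated factor contains $\XX$. So $\XX\vee\YY$ is independent of $\ZZ$.

For (ii), adjoin the factors $\sB_p$ to $\sA$ one at a time. Every finite join is independent of $\sC$, and independence passes to directed unions.

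Part (iii) follows from Lemma \ref{lem:q}, which gives $\sB_p=\sB_{pp^{-1}}$.
\end{proof}

\subsection{The van der Corput trick}

The following is a case of the lemma of Bergelson and Zelada given in \cite[Section 7]{FMZ}.

\begin{lemma}\label{lem:vdC}
Let $p,r$ be ultrafilters on $G$, and let $(x_{a,h})_{a,h\in G}$ and $(y_h)_{h\in G}$ be bounded families in a Hilbert space. Then
\[
\lim_{b\to p}\lim_{a\to p}\lim_{h\to r}\langle x_{a,h},x_{b,h}\rangle=0
\quad\Longrightarrow\quad
\lim_{a\to p}\lim_{h\to r}\langle x_{a,h},y_h\rangle=0.
\]
\end{lemma}

\begin{proof}
Assume that all norms are at most $1$. For every $n$, the second limit equals
\[
\lim_{a_1\to p}\cdots\lim_{a_n\to p}\lim_{h\to r}\Big\langle\frac1n\sum_{i=1}^nx_{a_i,h},\,y_h\Big\rangle.
\]
By Cauchy--Schwarz, its square is at most the same iterated limit of $\|\frac1n\sum_ix_{a_i,h}\|^2$. The off-diagonal terms have limit zero, so this is at most $1/n$.
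\end{proof}

\section{The multiplier property along central series}\label{sec:PET}

\begin{definition}
Let $q\in G^*$. A \textbf{$q$-central series} is an increasing family $(N_\alpha)_{\alpha\le\tau}$ of normal subgroups, with $N_0=\{e\}$, $N_\tau=G$ and unions at limit ordinals, such that for every $\alpha<\tau$ and $u\in N_{\alpha+1}$,
\[
a^{-1}ua\in uN_\alpha\quad\text{for $q$-most }a.
\]
\end{definition}

If $q$ contains all subgroups of finite index and $G$ is FC-hypercentral, then the upper FC-central series is $q$-central. Our goal in this section is the following result.

\begin{proposition}\label{prop:central}
Let $q\in G^*$, and suppose that $G$ has a $q$-central series of length $\tau$. Let $\sA$ and $\sC$ be independent factors of a system $\XX$, with $\sC$ $q$-mixing. Assume that either
\begin{enumerate}[(a)]
\item $\tau$ is finite and $T^q$ is self-adjoint on $L^2(\mu)$, or
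\item $q$ is idempotent.
\end{enumerate}
Then $\sA\vee\sB_q$ is independent of $\sC$.
\end{proposition}

We fix $q$ and the series until the proposition is proved.

\subsection{Weights}

The \textbf{level} of $u\ne e$ is the ordinal $\alpha$ with $u\in N_{\alpha+1}\setminus N_\alpha$, and the \textbf{class} of $u$ is $uN_\alpha$. The identity has level $-1$ and class $\{e\}$. The classes partition $G$, and the elements of a class share a level.

The \textbf{weight} $w(S)$ of a finite set $S\subseteq G$ is the function that assigns to each level the number of classes of that level meeting $S$. Two weights are compared at the largest level where they differ. This is a well-ordering, since weights have finite support.

For each nonempty finite $S$, choose $u_S\in S$ of least level and put
\[
S^\circ=(u_S^{-1}S)\setminus\{e\},\qquad S_{a,b}=a^{-1}S^\circ a\,\cup\, b^{-1}S^\circ b.
\]
Note that $|S_{a,b}|\le2|S|$.

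\begin{lemma}\label{lem:weight}
There is a set $D_S\in q$ such that $w(S_{a,b})<w(S)$ for all $a,b\in D_S$.
\end{lemma}

\begin{proof}
For $q$-most $a$, conjugation by $a$ keeps each element of $S^\circ$ in its class. Let $D_S$ be the set of these $a$. Then $w(S_{a,b})=w(S^\circ)$ for $a,b\in D_S$, so it suffices to show that $w(S^\circ)<w(S)$.

This is clear if $u_S=e$. Otherwise let $\alpha\ge0$ be the level of $u_S$. Left multiplication by $u_S^{-1}$ fixes every class of level greater than $\alpha$. It permutes the cosets of $N_\alpha$ in $N_{\alpha+1}$ and sends the class of $u_S$ to $N_\alpha$, whose elements have level less than $\alpha$. Since $S$ does not meet $N_\alpha$, the weight drops by one at level $\alpha$ and is unchanged above it.
\end{proof}

\subsection{The PET induction}

In this subsection $\XX$ is any system with a $q$-mixing factor $\sC$. By a \textbf{family} we mean a $G$-invariant set $\Xi\subseteq L^\infty(\mu)$ containing $1$. The family of products of $n$ members of $\Xi$ is denoted by $\Xi^n$, so that $\Xi\subseteq\Xi^2\subseteq\cdots$. We call $\Xi$ \textbf{orthogonal} if $\int k\Phi\dd\mu=0$ for all $k\in L^\infty_0(\sC)$ and $\Phi\in\Xi$.

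For a finite set $S\subseteq G$ and an ultrafilter $r$, let $P(S,r,\Xi)$ be the statement that
\begin{equation}\label{eq:P}
\lim_{g\to r}\int k\,\Phi\prod_{u\in S}T^{ug}f_u\dd\mu=0
\quad\text{for all }k\in L^\infty_0(\sC),\ \Phi\in\Xi,\ f_u\in L^\infty(\mu).
\end{equation}
Thus $P(\emptyset,r,\Xi)$ says that $\Xi$ is orthogonal.

\begin{lemma}\label{lem:step}
Let $S\ne\emptyset$. If $P(S_{a,b},r,\Xi^2)$ holds for all $a,b\in D_S$, then $P(S,qr,\Xi)$ holds.
\end{lemma}

\begin{proof}
Apply $T^{u_S^{-1}}$ to the integrand in \eqref{eq:P} and rename the functions. We must show that
\[
\lim_{g\to qr}\int k\,\Phi\; T^gf\prod_{u\in S^\circ}T^{ug}f_u\dd\mu=0.
\]
Write $g=ah$ with $a\to q$ and $h\to r$, and apply $T^{a^{-1}}$ to the integrand. The integral becomes $\langle x_{a,h},T^hf\rangle$, where
\[
x_{a,h}=T^{a^{-1}}(k\Phi)\prod_{u\in S^\circ}T^{(a^{-1}ua)h}f_u.
\]
We verify the hypothesis of Lemma \ref{lem:vdC}. Put $k_{a,b}=T^{a^{-1}}k\cdot T^{b^{-1}}k$ and $\Phi_{a,b}=T^{a^{-1}}\Phi\cdot T^{b^{-1}}\Phi\in\Xi^2$. Then
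\[
\langle x_{a,h},x_{b,h}\rangle=\int k_{a,b}\,\Phi_{a,b}\prod_{v\in S_{a,b}}T^{vh}f'_v\dd\mu,
\]
where each $f'_v$ is a product of one or two of the $f_u$ and does not depend on $h$.

Let $c_{a,b}=\int k_{a,b}\dd\mu$. For $a,b\in D_S$, the contribution of $k_{a,b}-c_{a,b}\in L^\infty_0(\sC)$ tends to zero as $h\to r$, by hypothesis. Hence
\[
\Big|\lim_{h\to r}\langle x_{a,h},x_{b,h}\rangle\Big|\le|c_{a,b}|\,\|\Phi\|_\infty^2\prod_{u\in S^\circ}\|f_u\|_\infty^2.
\]
Finally, $c_{a,b}=\langle k,T^aT^{b^{-1}}k\rangle$ tends to zero as $a\to q$ for each fixed $b$, because $\sC$ is $q$-mixing.
\end{proof}

\begin{lemma}\label{lem:PET}\leavevmode
\begin{enumerate}[(i)]
\item Suppose that $\tau$ is finite. For every $n$ there is $m=m(n)\ge1$, not depending on the system, such that $P(S,q^m,\Xi)$ holds whenever $|S|\le n$ and $\Xi^{2^m}$ is orthogonal.
\item Suppose that $q$ is idempotent and that $\Xi=\Xi^2$ is orthogonal. Then $P(S,q,\Xi)$ holds for every finite $S$.
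\end{enumerate}
\end{lemma}

\begin{proof}
Since $qq=q$ in (ii), that part follows from Lemmas \ref{lem:weight} and \ref{lem:step} by induction on $w(S)$.

For (i), note that only finitely many weights occur among sets of a given size. Define $M(0,n)=1$ for the zero weight, and recursively
\[
M(w,n)=1+\max_{w'} M(w',2n),
\]
where $w'$ ranges over the weights smaller than $w$ of sets with at most $2n$ elements. We claim that $P(S,q^m,\Xi)$ holds whenever $|S|\le n$, $m\ge M(w(S),n)$ and $\Xi^{2^m}$ is orthogonal. We use induction on $w(S)$, the case $S=\emptyset$ being trivial. The family $(\Xi^2)^{2^{m-1}}$ is orthogonal, so Lemma \ref{lem:weight} and the inductive hypothesis give $P(S_{a,b},q^{m-1},\Xi^2)$ for $a,b\in D_S$. Lemma \ref{lem:step} then proves the claim. Take $m(n)$ to be the largest value of $M(w(S),n)$ with $|S|\le n$.
\end{proof}

\subsection{A tower of extensions}

All the functions in \eqref{eq:P} are moved by the same element $g$. The next construction lets us apply \eqref{eq:P} several times in succession.

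\begin{lemma}\label{lem:ext}
Let $\XX$ be a system, $f\in L^\infty(\mu)$, and $r$ an ultrafilter on $G$. There are an extension $\XX'$ of $\XX$ and a function $\xi\in L^\infty(\mu')$ such that
\begin{equation}\label{eq:ext}
\int F\prod_{i=1}^nT^{u_i}\xi\dd\mu'=\lim_{g\to r}\int F\prod_{i=1}^nT^{u_ig}f\dd\mu
\end{equation}
for all $F\in L^\infty(\mu)$, $n\ge0$ and $u_1,\dots,u_n\in G$. In particular, $\E(T^u\xi\mid\XX)=T^uT^rf$.
\end{lemma}

\begin{proof}
We may assume that $G$ acts by homeomorphisms of a compact metric space $X$, and that $|f|\le1$. Let $G$ act on $X'=X\times[-1,1]^G$ by $T^h(x,\omega)=(T^hx,(\omega_{h^{-1}u})_{u\in G})$. For each $g$, the map $x\mapsto(x,(T^{ug}f(x))_{u\in G})$ is equivariant. It therefore sends $\mu$ to an invariant measure $\mu_g$ on $X'$ with first marginal $\mu$.

Let $\mu'$ be the weak$^*$ limit of $\mu_g$ along $r$, and let $\xi(x,\omega)=\omega_e$. Then $T^u\xi(x,\omega)=\omega_u$, so \eqref{eq:ext} holds for continuous $F$. It extends to bounded $F$ by approximation in $L^1(\mu)$.
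\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:central}]
It suffices to show that
\begin{equation}\label{eq:goal}
\int k\,\phi\prod_{j=1}^\ell T^{v_j}T^qf_j\dd\mu=0
\end{equation}
for all $\ell$, $k\in L^\infty_0(\sC)$, $\phi\in L^\infty(\sA)$, $v_j\in G$ and $f_j\in L^\infty(\mu)$. Indeed, the products that multiply $k$ here span a dense subspace of $L^2(\sA\vee\sB_q)$.

\medskip\noindent\textit{Case (a).} Fix $\ell$ and put $n_\ell=\ell+1$. For $j=\ell,\dots,1$ in turn, define
\[
m_j=m(n_j),\qquad n_{j-1}=2^{m_j}n_j.
\]
These numbers do not depend on the functions. Now fix $f_1,\dots,f_\ell\in L^\infty(\mu)$, and set $\XX_0=\XX$ and $\Xi_0=L^\infty(\sA)$. Let $\XX_j$ and $\xi_j$ be given by Lemma \ref{lem:ext} applied to $\XX_{j-1}$, $f_j$ and $q^{m_j}$, and put
\[
\Xi_j=\Xi_{j-1}\cup\{T^u\xi_j:u\in G\}.
\]
We regard $\sC$ as a factor of every $\XX_j$, and we write $\mu_j$ for the measure of $\XX_j$.

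We claim that $\Xi_j^{n_j}$ is orthogonal. For $j=0$ this is the independence of $\sA$ and $\sC$. For $j\ge1$, a member of $\Xi_j^{n_j}$ has the form $\Phi\prod_{i=1}^nT^{u_i}\xi_j$ with $\Phi\in\Xi_{j-1}^{n_j}$ and $n\le n_j$. By \eqref{eq:ext}, its integral against $k$ is
\[
\lim_{g\to q^{m_j}}\int k\,\Phi\prod_{i=1}^nT^{u_ig}f_j\dd\mu_{j-1}.
\]
After grouping equal $u_i$, this has the form \eqref{eq:P}. It vanishes by Lemma \ref{lem:PET}(i), since $(\Xi_{j-1}^{n_j})^{2^{m_j}}=\Xi_{j-1}^{n_{j-1}}$ is orthogonal. This proves the claim.

Take $j=\ell$, and condition successively on $\XX_{\ell-1},\dots,\XX_0$. We obtain
\[
0=\int k\,\phi\prod_{j=1}^\ell T^{v_j}\xi_j\dd\mu_\ell=\int k\,\phi\prod_{j=1}^\ell T^{v_j}(T^q)^{m_j}f_j\dd\mu.
\]
Since $T^q$ is self-adjoint, $(T^q)^{m_j}L^\infty(\mu)$ is dense in $\overline{\im T^q}$. The last integral is $L^2$-continuous in each factor when the other factors are fixed and bounded. We may therefore replace the functions $(T^q)^{m_j}f_j$, one at a time, by arbitrary bounded members of $\overline{\im T^q}$. This gives \eqref{eq:goal}.

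\medskip\noindent\textit{Case (b).} The function $f=T^qf_j$ satisfies $T^qf=f$, so $\|T^gf-f\|_2\to0$ as $g\to q$. The bounded functions with this last property form an algebra. After grouping equal $v_j$, the integral in \eqref{eq:goal} is thus equal to a limit of the form \eqref{eq:P} with $r=q$ and $\Xi=L^\infty(\sA)$. It vanishes by Lemma \ref{lem:PET}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, cases (i) and (ii)]
Let $p\in\UU$. In case (i), Lemma \ref{lem:q} shows that Proposition \ref{prop:central}(a) applies to $q=pp^{-1}$ and the upper FC-central series. So $pp^{-1}$ is admissible. In case (ii), $p$ itself is admissible by Proposition \ref{prop:central}(b). Lemma \ref{lem:adm} completes the proof in both cases.
\end{proof}

\section{Strong mixing for FC-hypercentral groups}\label{sec:strong}

In this section $G$ is FC-hypercentral. The number of steps in the PET induction is now unbounded, so we argue differently: we show that strong mixing is detected by ultrafilters that are asymptotically commutative. For $q\in G^*$, define the subgroup
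\[
C(q)=\{b\in G: bg=gb\text{ for $q$-most }g\}.
\]
Let $\VV$ be the set of ultrafilters $q=pp^{-1}$, with $p\in G^*$, such that $C(q)\in q$.

\begin{lemma}\label{lem:detect}
Let $U$ be a unitary representation of $G$. If $U^q=0$ for all $q\in\VV$, then $U^p=0$ for all $p\in G^*$.
\end{lemma}

\begin{proof}
Suppose not. Let $\lambda$ be the least ordinal for which some $p\in G^*$ has $F_\lambda\in p$ and $U^p\ne0$. Fix such a $p$, and put $q=pp^{-1}$. Then $F_\lambda\in q$ and $U^q\ne0$. Hence $q\notin\VV$, and so $F_\lambda\setminus C(q)\in q$.

Fix $b\in F_\lambda\setminus C(q)$, and let $r$ be the image of $q$ under $g\mapsto g^{-1}bg$. We claim that $r$ is nonprincipal. Suppose instead that $g^{-1}bg=b'$ for $q$-most $g$. Writing $g=ac^{-1}$, we see that for $p$-most $a$, the equality $a^{-1}ba=c^{-1}b'c$ holds for $p$-most $c$. It follows that both sides are equal to one fixed element, for $p$-most $a$ and for $p$-most $c$ respectively. Choosing $a=c$ in both of these sets gives $b=b'$. This contradicts $b\notin C(q)$.

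Choose $\beta<\lambda$ with $b\in F_{\beta+1}$. Since $q$ contains all subgroups of finite index, $bF_\beta\in r$. The translate $b^{-1}r$ is then a nonprincipal ultrafilter containing $F_\beta$, so $U^r=0$ by the minimality of $\lambda$. We have shown that
\begin{equation}\label{eq:conj}
\lim_{g\to q}U^{g^{-1}bg}=0\quad\text{for $q$-most }b.
\end{equation}

Given a vector $v$, put $x_{a,g}=U^{a^{-1}g}v$. Then $\langle x_{a,g},x_{c,g}\rangle=\langle U^{g^{-1}(ca^{-1})g}v,v\rangle$. By \eqref{eq:conj} and the definition of $q$,
\[
\lim_{c\to p}\lim_{a\to p}\lim_{g\to q}\langle x_{a,g},x_{c,g}\rangle=0.
\]
Lemma \ref{lem:vdC} gives $(U^p)^*U^qv=0$. Thus $(U^q)^2=0$. As $U^q$ is self-adjoint, $U^q=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ascent}
Every $q\in\VV$ is admissible.
\end{lemma}

\begin{proof}
Let $\XX$ be a system with a $q$-mixing factor $\sC$, and put $H=C(q)$. Let $\sD_0$ be the $\sigma$-algebra generated by $\im T^q$. It is $H$-invariant, because $T^q$ commutes with $T^b$ for $b\in H$. Hence $\sD_\alpha=\bigvee_{u\in F_\alpha}T^u\sD_0$ is invariant under $HF_\alpha$. We prove the following by induction on $\alpha$.
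\begin{quote}
If $G_0\le G$ has finite index, and $\sA$ is a $\sigma$-algebra that is independent of $\sC$ and invariant under $(H\cap G_0)F_\alpha$, then $\sA\vee\sD_\alpha$ is independent of $\sC$.
\end{quote}
This proves the lemma, since $\sD_\alpha=\sB_q$ once $F_\alpha=G$.

For $\alpha=0$, the subgroup $H'=H\cap G_0$ belongs to $q$, and $\{e\}\le H'$ is a $q$-central series of $H'$. The $q$-generated factor of the action of $H'$ is $\sD_0$. So the statement follows from Proposition \ref{prop:central}(a), applied to that action. The limit step follows by taking an increasing union.

Now assume the statement for $\alpha$. Let $\sA$ be independent of $\sC$ and invariant under $(H\cap G_0)F_{\alpha+1}$. Given $u_1,\dots,u_n\in F_{\alpha+1}$, choose a subgroup $G_1\le G_0$ of finite index that centralizes every $u_i$ modulo $F_\alpha$. Each $u_i$ normalizes $L=(H\cap G_1)F_\alpha$. Therefore the $\sigma$-algebras
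\[
\sA_i=\sA\vee T^{u_1}\sD_\alpha\vee\dots\vee T^{u_i}\sD_\alpha\qquad(0\le i\le n)
\]
are $L$-invariant, and so are their translates by the $u_j^{-1}$. If $\sA_{i-1}$ is independent of $\sC$, then so is $T^{u_i^{-1}}\sA_{i-1}$. By the inductive hypothesis with $G_1$, so is $T^{u_i^{-1}}\sA_{i-1}\vee\sD_\alpha=T^{u_i^{-1}}\sA_i$, and hence so is $\sA_i$. Thus $\sA_n$ is independent of $\sC$. As the $u_i$ were arbitrary, the statement holds for $\alpha+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case (iii)]
In any system, let $V$ be the smallest closed invariant subspace of $L^2(\mu)$ containing $\im T^q$ for all $q\in\VV$. For such $q$ we have $T^q(V^\perp)\subseteq V^\perp\cap V=\{0\}$. By Lemma \ref{lem:detect}, every $T^p$ with $p\in G^*$ vanishes on $V^\perp$. So $\im T^p\subseteq V\subseteq L^2(\sB_\VV)$, and $\sB_{G^*}=\sB_\VV$.

The set $\VV$ is admissible by Lemmas \ref{lem:ascent} and \ref{lem:adm}(ii), and strongly mixing systems are $\VV$-mixing. Hence $G^*$ is admissible, and Lemma \ref{lem:adm}(i) applies.
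\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
One direction of (i) is Theorem \ref{thm:main}. Conversely, if $\XX$ is not $\UU$-mixing, then $\XX^\UU$ is a nontrivial $\UU$-generated factor by Lemma \ref{lem:stable}, and it is not disjoint from $\XX$.

For (ii), let $\XX$ be a weakly mixing isometric extension of a $\UU$-mixing system $\ZZ$. By (i), the factors $\XX^\UU$ and $\ZZ$ are independent, so $\XX^\UU\times\ZZ$ lies between $\XX$ and $\ZZ$. It is therefore an isometric extension of $\ZZ$. It is also a relatively weakly mixing extension, because $\XX^\UU$ is weakly mixing. An extension with both properties is trivial (see \cite[Chapter 9]{Gla}), so $\XX^\UU$ is trivial.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Let $H$ be a subgroup of infinite index in $G$. Put $\Omega=G/H$, with base point $o=H$, and let $\XX$ be the shift on $\{-1,1\}^\Omega$ with the uniform product measure. The functions $\chi_E(x)=\prod_{\omega\in E}x_\omega$, for finite $E\subseteq\Omega$, form an orthonormal basis, and $T^g\chi_E=\chi_{gE}$. The system is weakly mixing, since $\Omega$ is a single infinite orbit.

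If $p\in G^*$ and $H\in p$, then $T^px_o=x_o$. The translates of $x_o$ generate $\sB$, so $\XX$ is $p$-generated, and hence also $G^*$-generated.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We begin with (ii). Let $H$ be infinite, proper and almost malnormal in $L\le G$. Then $H$ has infinite index. Partition $\Omega$ into the blocks $gL/H$. The functions $\chi_E$ for which $E$ meets every block in an even number of points form a $G$-invariant multiplicative group. They are therefore an orthonormal basis for a nontrivial factor $\ZZ$.

A nonempty set $E$ of this kind contains two distinct points of one block. Their common stabilizer is conjugate to $H\cap lHl^{-1}$ for some $l\in L\setminus H$, so it is finite. Consequently, for each finite $E'$, only finitely many $g$ satisfy $gE=E'$. Thus $\ZZ$ is strongly mixing, which proves (ii).

For (i), let $H$ be aperiodic, so that $\Omega$ is infinite. Let $\ZZ$ be the quotient of $\XX$ by $x\mapsto-x$, which is spanned by the $\chi_E$ with $|E|$ even. If $H$ is almost malnormal, then $\ZZ$ is strongly mixing by the previous argument with $L=G$.

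Neumann's lemma \cite{Neu} states that if a group acts on a set with all orbits infinite, then every finite subset has a translate disjoint from itself. Exhaust $\Omega\setminus\{o\}$ by increasing finite sets $E_n$, and choose $h_n\in H$ with $h_nE_n\cap E_n=\emptyset$. For each $\omega\ne o$, the sequence $h_n\omega$ leaves every finite set. Let $p$ be the image under $n\mapsto h_n$ of a nonprincipal ultrafilter on $\mathbb N$. Then $p\in G^*$, $H\in p$, and $T^p\chi_E=0$ unless $E\subseteq\{o\}$. So $\XX$ is $p$-generated and $\ZZ$ is $p$-mixing.

Finally, let $\YY$ be disjoint from $\ZZ$, and consider any joining of $\XX$ and $\YY$. In it $\YY\vee\ZZ=\YY\times\ZZ$. The function $\psi=\E(x_o\mid\YY\vee\ZZ)$ is $H$-invariant, so $T^p\psi=\psi$. Since $\ZZ$ is $p$-mixing, $T^p$ maps $L^2(\YY\times\ZZ)$ into $L^2(\YY)$. Thus $\psi$ is $\YY$-measurable. For $g\notin H$, the function $x_ox_{go}$ is $\ZZ$-measurable and has mean zero, and
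\[
T^g\psi=\E(x_{go}\mid\YY\vee\ZZ)=x_ox_{go}\,\psi.
\]
Conditioning on $\YY$ gives $T^g\psi=0$, so $\psi=0$. If $|E|$ is odd, it follows that $\E(\chi_E\mid\YY\vee\ZZ)=\chi_Ex_o\psi=0$. If $|E|$ is even and positive, then $\E(\chi_E\mid\YY)=0$ by disjointness. Hence the joining is the product.
\end{proof}

\begin{remark}\label{rem:noclass}
In case (i), there is no class $\mathcal D$ such that the $p$-mixing systems are exactly those disjoint from all members of $\mathcal D$. Indeed, each member of $\mathcal D$ would be disjoint from $\ZZ$, hence from $\XX$, and $\XX$ is not $p$-mixing. When $H$ is almost malnormal, the same argument applies to strong mixing. In that case no nontrivial factor of $\XX$ is disjoint from all strongly mixing systems, so Parreau's theorem itself fails.
\end{remark}

\begin{example}\label{ex:malnormal}
Let $K$ be an infinite group acting on a nonzero abelian group $M$, and suppose that nonzero elements have finite stabilizers. Then $K$ is almost malnormal in $M\rtimes K$. This covers the Baumslag--Solitar group $\Z[\frac12]\rtimes\Z$, the groups $\Z^2\rtimes_A\Z$ with $A$ hyperbolic, and the wreath products $(\Z/2\Z)\wr K$. Taking $K=\bigoplus_{\mathbb N}\Z/2\Z$ shows that Theorem \ref{thm:main} does not extend to locally nilpotent groups. In a nonabelian free group, the subgroup generated by a basis element is almost malnormal.
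\end{example}

\begin{example}\label{ex:branch}
Let $G$ be a weakly branch group, such as the Grigorchuk group. The stabilizer $H$ of a boundary point $\zeta$ is aperiodic (cf.\ \cite{BG}). To see this, suppose that a boundary point $\eta\ne\zeta$ has a finite $H$-orbit. Choose a vertex $v$ whose shadow contains $\eta$, but contains neither $\zeta$ nor any other point of $H\eta$. The rigid stabilizer of $v$ lies in $H$, so it fixes $\eta$. It is normal in the stabilizer of $v$, which acts minimally on the shadow. So it is trivial, contrary to the definition of a weakly branch group.
\end{example}

\section{Finitely generated groups}\label{sec:fg}

Let $\mathfrak P$ be the class of groups, finite or infinite, that have no aperiodic subgroup. The main step towards Theorem \ref{thm:dichotomy} is purely algebraic.

\begin{proposition}\label{prop:EA}
A finitely generated elementary amenable group in $\mathfrak P$ is virtually nilpotent.
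\end{proposition}

\begin{lemma}\label{lem:closure}
The class $\mathfrak P$ is closed under quotients and under subgroups of finite index.
\end{lemma}

\begin{proof}
The preimage of an aperiodic subgroup under a surjection is aperiodic. Now let $G_0\le G$ have finite index, and let $H$ be aperiodic in $G_0$. Put
\[
Q=\{g\in G:[H:H\cap gHg^{-1}]<\infty\}.
\]
This is a semigroup, and $Q\cap G_0=H$. Each of its elements has a positive power in $H$, so $Q$ is a group. It is proper and contains $H$ with finite index. If $gQ$ has a finite $Q$-orbit, then $H\cap gQg^{-1}$ has finite index in $H$. The same is then true of $H\cap gHg^{-1}$, so $g\in Q$. Thus $Q$ is aperiodic in $G$.
\end{proof}

\begin{lemma}\label{lem:solvable}
A finitely generated virtually solvable group in $\mathfrak P$ is virtually nilpotent.
\end{lemma}

\begin{proof}
We use a theorem of Groves \cite{Gro}, in the form proved by Breuillard \cite[Theorem 1.6 and Section 4]{Bre}: a finitely generated virtually solvable group that is not virtually nilpotent has a subgroup of finite index that maps onto a group $\Gamma$ of affine maps $x\mapsto ax+b$ of a field, with $\Gamma$ not virtually nilpotent.

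The linear parts of $\Gamma$ form an infinite finitely generated abelian group, so some $t\in\Gamma$ has a linear part of infinite order. The only finite orbit of $t$ is its fixed point. The stabilizer of this point is abelian, hence proper, and so it is aperiodic in $\Gamma$. Now apply Lemma \ref{lem:closure}.
\end{proof}

The next lemma plays the role of Milnor's lemma on groups of subexponential growth.

\begin{lemma}\label{lem:milnor}
Let $G\in\mathfrak P$, and let $N\le L$ be normal subgroups of $G$ with $L/N\cong\Z$. If $L$ is finitely generated, then so is $N$.
\end{lemma}

\begin{proof}
For $s\in L$, let $N(s)$ be the union of the finitely generated subgroups of $N$ normalized by $s$. This is a subgroup normalized by $s$, and $g^{-1}N(s)g=N(g^{-1}sg)$ for $g\in G$. Moreover,
\begin{equation}\label{eq:Ns}
N(s^k)=N(s)\quad(k\ne0),\qquad N(ns)=N(s)\quad(n\in N(s)).
\end{equation}
For the first identity, note that if $s^k$ normalizes $K$, then $s$ normalizes the group generated by the conjugates $s^iKs^{-i}$ with $0\le i<|k|$. For the second, a subgroup that contains $n$ and is normalized by $s$ is normalized by $ns$. This gives $N(s)\subseteq N(ns)$, and the reverse inclusion follows by using $n^{-1}$.

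When $s$ generates $L/N$, put $L(s)=N(s)\langle s\rangle$, so that $L(s)\cap N=N(s)$. We claim that
\begin{equation}\label{eq:engel}
x\in L,\quad k\ne0,\quad x^{-1}s^kx\in L(s)\quad\Longrightarrow\quad x\in L(s).
\end{equation}
Multiplying $x$ on the right by a power of $s$, we may assume that $x\in N$. Then $n=x^{-1}s^kxs^{-k}$ lies in $N(s)$. Choose a finitely generated subgroup $K\le N$ that contains $n$ and is normalized by $s$. Since $s^kxs^{-k}=xn$, the group $\langle K,x\rangle$ is normalized by $s^k$. So $x\in N(s^k)=N(s)$, which proves \eqref{eq:engel}.

Fix $t\in L$ generating $L/N$, and let $H$ be the normalizer of $L(t)$ in $G$. By \eqref{eq:engel}, $H\cap L=L(t)$. Suppose that $gH$ has a finite $H$-orbit, and put $s=g^{-1}tg$. Then $s^k\in H\cap L$ for some $k\ge1$, so $s^k=nt^{\pm k}$ with $n\in N(t)$. By \eqref{eq:Ns}, $N(s)=N(t)$. Hence
\[
t^{-1}s^kt=(t^{-1}nt)\,n^{-1}s^k\in L(s),
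\]
and \eqref{eq:engel} gives $t\in L(s)$. As $t$ generates $L/N$, it follows that $L(t)=L(s)=g^{-1}L(t)g$. That is, $g\in H$.

Since $G\in\mathfrak P$, we conclude that $H=G$, and so $N(t)=N$. The group $L$ is generated by $t$ and finitely many elements of $N$. These elements lie in a finitely generated subgroup $K\le N$ normalized by $t$. Then $L=K\langle t\rangle$, and $N=K$.
\end{proof}

\begin{corollary}\label{cor:kernel}
If $G\in\mathfrak P$ is finitely generated and $G/N$ is virtually nilpotent, then $N$ is finitely generated.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:closure}, we may pass to a subgroup of finite index containing $N$ and assume that $G/N$ is torsion-free nilpotent. Then $G/N$ has a finite central series with infinite cyclic quotients. Apply Lemma \ref{lem:milnor} to the preimages of its terms, starting from $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:EA}]
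We use the following hierarchy. For a class $\fX$, let $\mathrm L\fX$ be the class of groups whose finitely generated subgroups all lie in $\fX$. Let $\fX_0$ consist of the trivial group, and take unions at limit ordinals. Let $\fX_{\alpha+1}$ consist of the groups with a normal subgroup in $\mathrm L\fX_\alpha$ whose quotient is finitely generated and virtually abelian. By \cite[Section 3]{KLM}, these classes are closed under subgroups, and their union is the class of elementary amenable groups.

We prove by induction on $\alpha$ that a finitely generated $G\in\mathfrak P$ is virtually nilpotent if it has a normal subgroup $N\in\mathrm L\fX_\alpha$ with $G/N$ virtually nilpotent. The proposition is the case $N=G$.

By Corollary \ref{cor:kernel}, $N$ is finitely generated, so $N\in\fX_\alpha$. If $N$ is trivial, we are done. Otherwise $N\in\fX_{\beta+1}$ for some $\beta<\alpha$, so $N$ has a normal subgroup $M\in\mathrm L\fX_\beta$ with $N/M$ virtually abelian. As $N$ is finitely generated, it has a characteristic subgroup $N_0$ of finite index whose image in $N/M$ is abelian. Then $N_1=[N_0,N_0]$ is normal in $G$ and contained in $M$, so $N_1\in\mathrm L\fX_\beta$. The group $G/N_1$ is virtually solvable, hence virtually nilpotent by Lemmas \ref{lem:closure} and \ref{lem:solvable}. The inductive hypothesis applies to $N_1$.
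\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Theorem \ref{thm:main} gives (i)$\implies$(ii), and (ii)$\implies$(iii) is immediate. Suppose now that $G$ is not virtually nilpotent. By the Tits alternative \cite{Tit}, a finitely generated linear group is virtually solvable or contains a nonabelian free group. So there are two cases. If $G$ is elementary amenable, it has an aperiodic subgroup by Proposition \ref{prop:EA}, and (iii) fails by Theorem \ref{thm:counter}(i). If $G$ contains a nonabelian free group, then (iii) fails for $\UU=G^*$ by Theorem \ref{thm:counter}(ii).

It remains to show that (iii) fails for $\UU=G^*$ when $G$ is metabelian and not virtually nilpotent. The group $M=[G,G]$ is a finitely generated module over the commutative Noetherian ring $R=\Z[G/M]$. Let $t_1,\dots,t_s$ generate $G$. If every $t_i^n-1$ acted nilpotently on $M$ for some $n\ge1$, then the finite-index subgroup $\langle M,t_1^n,\dots,t_s^n\rangle$ would be nilpotent. So there is a generator $t$ such that no $t^n-1$, with $n\ge1$, acts nilpotently.

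The module $M$ has finitely many associated primes, and their intersection is the radical of its annihilator. One of them, say $\mathfrak p$, therefore contains no $t^n-1$. Let $M_0\le M$ be a submodule isomorphic to $R/\mathfrak p$. No nonzero power of $t$ fixes a nonzero element of $M_0$. By Example \ref{ex:malnormal}, Theorem \ref{thm:counter}(ii) applies to the subgroup $M_0\rtimes\langle t\rangle$.
\end{proof}

\section{Questions and Future Work}\label{sec:questions}

The bound $m(n)$ in Lemma \ref{lem:PET} depends on the length of the series. The argument of Section \ref{sec:strong} avoids this bound, but it uses mixing along ultrafilters other than the given one. This leaves the following case open.

\begin{question}
If $G$ is FC-hypercentral but not FC-nilpotent, is every $p\in G^*$ admissible?
\end{question}

For some solvable groups, the ultrafilter produced by Theorem \ref{thm:counter}(i) comes with a system that is $p$-mixing but not strongly mixing.

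\begin{question}
Does Parreau's theorem for strong mixing fail for every finitely generated solvable group of exponential growth?
\end{question}

A test case is the semidirect product of the discrete Heisenberg group with $\Z$, acting by an automorphism that is hyperbolic modulo the center.

Finally, one would like to remove the assumption on $G$ from Theorem \ref{thm:dichotomy}. Suppose that an infinite finitely generated group $G$ has the Howe--Moore property, meaning that all its unitary representations without invariant vectors are mixing. Then each $T^p$ is the projection onto the invariant functions, so $\UU$-generated systems are identity systems and condition (ii) of the theorem holds. Such a group has no nontrivial finite quotient, so it is not virtually nilpotent. Removing the assumption would therefore rule out these groups. We do not know whether they exist; see \cite{CT} for recent nondiscrete examples.

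\begin{question}
Is there a countably infinite group that is not FC-hypercentral, but for which every $p\in G^*$ is admissible?
\end{question}

\end{document}
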